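\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\nc}{\newcommand}
\nc{\Aut}{\operatorname{Aut}}
\nc{\Def}{\operatorname{Def}}
\nc{\Hom}{\operatorname{Hom}}
\nc{\Lie}{\operatorname{Lie}}
\nc{\Spec}{\operatorname{Spec}}
\nc{\Ri}{R^{\mathrm{inv}}}
\nc{\bR}{\mathbf R}
\nc{\PP}{\mathbb P}
\nc{\Ga}{\mathbb G_a}
\nc{\CA}{\mathcal A}
\nc{\CI}{\mathcal I}
\nc{\CL}{\mathcal L}
\nc{\CO}{\mathcal O}
\nc{\CR}{\mathcal R}
\nc{\CT}{\mathcal T}
\nc{\CV}{\mathcal V}
\nc{\fa}{\mathfrak a}
\nc{\fb}{\mathfrak b}
\nc{\fg}{\mathfrak g}
\nc{\fk}{\mathfrak k}
\nc{\fm}{\mathfrak m}
\nc{\fn}{\mathfrak n}
\nc{\fr}{\mathfrak r}
\nc{\fs}{\mathfrak s}
\nc{\fu}{\mathfrak u}
\nc{\fz}{\mathfrak z}
\nc{\tZ}{\widetilde Z}
\nc{\lra}{\longrightarrow}
\nc{\iso}{\overset{\sim}{\lra}}
\newenvironment{stmt}[1]{{\bf #1.}\ \em}{\par\smallskip}

\begin{document}

\title{Lie algebra homology and deformations with automorphisms}
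\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{}
Fix a field $k$ of characteristic zero, a smooth proper $k$-scheme $X$, and a torsor $P$ on $X$ under an algebraic group. Hinich and Schechtman \cite{HS} studied three deformation problems, each with its own sheaf of Lie algebras $\CA$.

{\bf Problem 1.} Deform $X$. Here $\CA=\CT_X$.

{\bf Problem 2.} Deform $X$ and $P$ together. Here $\CA$ is the sheaf of invariant vector fields on $P$.

{\bf Problem 3.} Deform $P$ alone. Here $\CA$ is the adjoint bundle of $P$.

Let $(R,\fm)$ be the base ring of the miniversal formal deformation, and let $\fg$ be the dg Lie algebra $R\Gamma^{Lie}(X,\CA)$. The main theorem of \cite{HS} identifies the continuous dual of $R$ with a Lie homology group,
\begin{equation}\label{HSformula}
R^*\cong H_0^{Lie}(\fg),
\end{equation}
under two hypotheses: $H^0(X,\CA)=0$, and $R$ is smooth. Hinich \cite{H1} removed the second one. This paper is about the first. We extend (\ref{HSformula}) to objects with infinitesimal automorphisms, and we determine exactly the automorphism groups for which the extension holds.

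\subsection{}
The statement involves three notions.

The first is the closed subring $\Ri\subset R$ of {\bf invariant functions}. Its elements are the rules which assign an element of $B$ to each isomorphism class of deformations over an artinian ring $B$, compatibly with base change. Thus $\Ri$ is the ring of functions on the coarse formal moduli space. It equals $R$ whenever the miniversal deformation is universal.

The second comes from the coproduct $\Delta$ of the graded coalgebra $H^{Lie}_*(\fg)$. Put
$$
H^\circ(\fg)=\{c\in H_0^{Lie}(\fg)\mid \Delta c\in H_0^{Lie}(\fg)\otimes H_0^{Lie}(\fg)\}.
$$
Write $H^i_{Lie}(\fg)$ for the dual of $H_i^{Lie}(\fg)$. Then $H^\circ(\fg)$ is the annihilator of $\sum_{q>0}H^q_{Lie}\cdot H^{-q}_{Lie}$. Evaluation on Maurer--Cartan elements (see \ref{evaluation}) gives a canonical map of algebras and, dually, a map of coalgebras:
$$
\rho:H^0_{Lie}(\fg)\lra\Ri,\qquad \kappa:(\Ri)^*\lra H_0^{Lie}(\fg).
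$$

The third is a number. Let $A$ be the identity component of the automorphism group of the object being deformed. It is an algebraic group, not always affine, with Lie algebra $\fa=H^0(X,\CA)$; see \cite{MO} and \cite[Theorem 4.2]{B1}. We denote by $u(A)$ the {\bf dimension of the unipotent radical of the largest affine quotient} of $A$. It is zero for reductive groups and for abelian varieties. It is also zero for some groups containing $\Ga$, such as the universal vector extension of an abelian variety.

\subsection{}
Our main theorem applies to all three problems and makes no assumption on $R$.

\subsubsection{}\label{main}
\begin{stmt}{Theorem}
{\rm (a)} The image of $\kappa$ always lies in $H^\circ(\fg)$, and the kernel of $\rho$ is always a nilpotent ideal.

{\rm (b)} If $u(A)=0$, then $\kappa$ and $\rho$ give canonical isomorphisms
\begin{equation}\label{formula}
(\Ri)^*\iso H^\circ(\fg),\qquad
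H^0_{Lie}(\fg)\Big/\sum_{q>0}H^q_{Lie}(\fg)\cdot H^{-q}_{Lie}(\fg)\iso\Ri .
\end{equation}
The first one identifies $(\Ri/\Ri\cap\fm^{n+1})^*$ with the space of classes in $H^\circ(\fg)$ that come from the $n$-th term of the standard filtration of the Chevalley complex.

{\rm (c)} If $u(A)\le 1$, then $\rho$ is surjective. Hence it is an isomorphism modulo nilradicals.
\end{stmt}

If $H^0(X,\CA)=0$, then $\Ri=R$ and $H^\circ=H_0^{Lie}$, so (b) contains the theorems of \cite{HS} and \cite{H1}. In general the passage to $H^\circ$ is necessary. For example, the algebra $\fg$ of a complex abelian variety is homotopy abelian, so that $H_0^{Lie}(\fg)$ contains $H^0(\CT_X)\otimes H^2(\CT_X)$ in addition to $R^*$.

\subsubsection{}\label{cor}
\begin{stmt}{Corollary}
In Problem 1, the isomorphisms (\ref{formula}) hold for every smooth proper variety which is not uniruled, and for every smooth proper variety of dimension at most $2$.
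\end{stmt}

\subsection{}
One would like to drop the condition on $A$, at least modulo nilpotents. This is impossible. In fact no single group can be added to the ones allowed above.

\subsubsection{}\label{sharp}
\begin{stmt}{Theorem}
Let $k$ be algebraically closed and let $A$ be a connected algebraic group. Consider Problem 1 for the smooth projective varieties $X$ with $\Aut^0(X)\cong A$.

{\rm (a)} The map $\kappa:(\Ri)^*\to H_0^{Lie}(\fg)$ is bijective for all of them if and only if $A$ is trivial.

{\rm (b)} The map $\kappa:(\Ri)^*\to H^\circ(\fg)$ is bijective for all of them if and only if $u(A)=0$.

{\rm (c)} The map $\rho$ is an isomorphism modulo nilradicals for all of them if and only if $u(A)\le1$.
\end{stmt}

The bound on the dimension in Corollary \ref{cor} is optimal too. In dimension three, $H^{Lie}_0$ can miss a smooth universal deformation space entirely.

\subsubsection{}\label{threefold}
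\begin{stmt}{Theorem}
Let $k$ be algebraically closed. There is a smooth projective threefold with $\Aut^0(X)=\Ga^2$ which has a universal deformation over $R=k[[t_1,\dots,t_5]]$, and for which the image of $\rho$ is $k$. In particular, the augmentation ideal of $H^0_{Lie}(\fg)$ is nilpotent.
\end{stmt}

For an arbitrary $A$ one can still recover $\Ri$ from Lie homology, by using three subsheaves of $\CA$ in place of $\CA$. This is Proposition \ref{rigid}.

\subsection{}
The paper is arranged as follows. Section \ref{functions} describes $\rho$ in a minimal model and gives a first-order obstruction to its surjectivity. The central step is in Section \ref{models}. There we replace $\fg$ by a model on which a Levi subgroup of $A$ acts rationally and the anti-affine part of $A$ acts trivially. For $u(A)\le1$ this gives a {\bf splitting} of $\fg$ as a semidirect product. In Section \ref{ring} we compute the Lie homology of this product and deduce Theorem \ref{main}. Theorems \ref{threefold} and \ref{sharp} are proved in Sections \ref{example} and \ref{prescribed}.

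\subsection{}
The expectation that $H_0^{Lie}$ is dual to the completed local ring of a moduli space goes back to Deligne, Drinfeld and Feigin; see the introduction of \cite{HS}. It is now known in great generality that $\fg$ governs the derived deformation problem \cite{H2,Pr,Lu}, and there is a counterpart in all characteristics \cite{BM}. In that language $H^0_{Lie}(\fg)$ is the ring of functions on a derived formal stack, and $\rho$ is restriction to its classical truncation. These equivalences do not say when $\rho$ is injective or surjective. For $H^0(\fg)\neq0$, Goldman and Millson \cite{GM} and Hinich \cite{H2} obtain $R$, non-canonically, from a chosen positively graded subalgebra of $\fg$.

The closest earlier work concerns linear reductive groups. Rim \cite{Ri} constructed equivariant versal deformations. Doan \cite{Do} and Bandiera, Manetti and Meazzini \cite{BMM} work with dg Lie algebras carrying an action of such a group, and we use equivariant minimal models as they do. For a reductive $A$, the surjectivity of $\rho$ is also what the theory of derived good moduli spaces \cite{AHPS} leads one to expect. We do not know of earlier results on $\rho$ for other groups. The method of prescribing $\Aut^0(X)$ in Section \ref{prescribed} is adapted from Brion \cite{B4}.

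\section{Invariant functions and standard complexes}\label{functions}

\subsection{Preliminaries}

\subsubsection{}\label{facts}
Our dg Lie and $L_\infty$-algebras lie in degrees $\ge0$ and have finite-dimensional cohomology. Morphisms are $L_\infty$-morphisms unless we say otherwise. The standard complex $C(\fg)=S(\fg[1])$ is filtered by $F_nC=S^{\le n}(\fg[1])$, and $H_i^{Lie}(\fg)=H^{-i}(C(\fg))$. Its degreewise dual is a commutative dg algebra $C^*(\fg)$.

The letter $B$ denotes a local artinian $k$-algebra with residue field $k$. The set $\Def_\fg(B)$ consists of the Maurer--Cartan elements of $\fg\otimes\fm_B$ modulo homotopy, a homotopy being a Maurer--Cartan element of $\fg\otimes\fm_B[t,dt]$. For a dg Lie algebra this relation is gauge equivalence. We use three standard facts; see \cite[\S4]{Kon} and \cite{Ma}.

(i) Every $\fg$ has a minimal model, that is, an $L_\infty$-structure on $H(\fg)$ with zero differential and a quasi-isomorphism $H(\fg)\to\fg$. Both are given by universal formulas in a contraction of $\fg$ onto its cohomology. They can therefore be chosen equivariant when a reductive group acts rationally on $\fg$.

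(ii) A quasi-isomorphism induces a filtered quasi-isomorphism of standard complexes and an isomorphism of the functors $\Def$. There is a morphism in the opposite direction which is inverse to it on cohomology.

(iii) A morphism which is surjective on $H^1$ and injective on $H^2$ induces a smooth, hence surjective, map of the functors $\Def$.

\subsubsection{}
Let $\CL$ be a sheaf of vector spaces on a scheme $Y$. We denote by $\bR(Y,\CL)$ the Thom--Sullivan functor $\Omega$ of \cite[5.2]{HS} applied to the global sections of the cosimplicial Godement resolution of $\CL$. The functor $\Omega$ is exact and is naturally quasi-isomorphic to normalization. So $\bR(Y,\CL)$ computes $R\Gamma(Y,\CL)$, is exact in $\CL$, and is functorial in the pair $(Y,\CL)$. If $\CL$ is a sheaf of Lie algebras, then $\bR(Y,\CL)$ is a dg Lie algebra containing $H^0(Y,\CL)$, and derivations of $\CL$ act on it.

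We take $\fg=\bR(X,\CA)$ as our model of $R\Gamma^{Lie}(X,\CA)$. By \cite[Corollary 5.1]{H1}, in each of the three problems $\Def_\fg$ is the functor of isomorphism classes of deformations.

\subsection{Evaluation}\label{evaluation}
For any $\fg$, let $R$ be a hull of $\Def_\fg$ and let $\Ri$ be the algebra of natural maps $\Def_\fg(B)\to B$. It embeds in $R$ because $\Hom(R,B)\to\Def_\fg(B)$ is surjective.

We normalize the signs in $C(\fg)$ so that $\exp\alpha=\sum\alpha^n/n!$ is a cycle of $C(\fg)\otimes B$ for every Maurer--Cartan element $\alpha$. This cycle is group-like, and homotopic elements give homologous cycles. Hence
$$
\rho(f)(\alpha)=\langle f,\exp\alpha\rangle
$$
defines a continuous homomorphism $\rho:H^0_{Lie}(\fg)\to\Ri$, natural in $\fg$. Its transpose is $\kappa$.

\subsection{The minimal case}\label{minimal}
Suppose that $\fg$ is minimal, and let $\xi_1,\dots,\xi_h$ be a basis of $(\fg^0)^*$. As a graded algebra,
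$$
C^*(\fg)=\Lambda(\xi_1,\dots,\xi_h)\otimes\CR,\qquad \CR=C^*(\fg^{\ge1}).
$$
The $\xi_a$ have degree $1$. The algebra $\CR$ lies in degrees $\le0$, and $\CR^0=k[[x]]$, where the $x_i$ are coordinates on $\fg^1$. Let $J$ be the ideal generated by the $\xi_a$. For degree reasons $d\xi_a\in J^2$, so $J$ is a dg ideal. Write $d_0$ for the differential of $\CR=C^*(\fg)/J$, and put $I=d_0(\CR^{-1})$.

The Maurer--Cartan elements over $B$ are the $B$-points of $k[[x]]/I=H^0(\CR)$. This ring is the hull $R$, and $\rho$ is induced by the projection $C^*(\fg)\to\CR$. Define derivations $v_a$ of $k[[x]]$ by
$$
df\equiv\sum_a\xi_a\,v_a(f)\pmod{J^2}.
$$
The identity $d^2=0$ on $\CR^{-1}$, read modulo $J^2$, shows that $v_a(I)\subset I$.

\subsubsection{}\label{basic}
\begin{stmt}{Lemma}
{\rm (i)} $\Ri$ is the common kernel of the $v_a$ on $R$.

{\rm (ii)} The kernel of $\rho$ contains $H^q_{Lie}\cdot H^{-q}_{Lie}$ for all $q>0$, and its $(h+1)$-st power is zero.

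{\rm (iii)} If $h\le1$, then $\rho$ is surjective.

{\rm (iv)} If $h=0$, or if $\fg^{\ge2}=0$, then $\rho$ is bijective.
\end{stmt}

\begin{proof}
(i) A homotopy over $B$ is a map of augmented dg algebras $C^*(\fg)\to k\oplus\fm_B[t,dt]$. It sends $x$ to some $x(t)$ and $\xi_a$ to some $b_a(t)dt$. The conditions are that $x(t)$ annihilate $I$ and that
$$
\dot x(t)=\sum_a b_a(t)\,v_a(x)\big|_{x=x(t)}.
$$
So an element of $R$ killed by all $v_a$ is constant along homotopies.

Conversely, take $B=(R/\fm^n)[\epsilon]$ with $\epsilon^2=0$. The formula $x(t)=x+t\epsilon\,v_a(x)$ defines a homotopy, along which $f$ changes by $\epsilon\,v_a(f)$. If $f$ is invariant, then $v_a(f)\in\fm^n$ for all $n$.

(ii) The kernel of $\rho$ is the image of $H^0(J)$. Every element of positive degree lies in $J$, and $J^{h+1}=0$.

(iii) For $h=0$ we have $J=0$. Let $h=1$, so that $J^2=0$. If $f\in k[[x]]$ represents an invariant function, then $v_1(f)=d_0\eta$ for some $\eta\in\CR^{-1}$. The element $f+\xi_1\eta$ is then a cocycle.

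(iv) If $h=0$, then $C^*(\fg)=\CR$. If $\fg^{\ge2}=0$, then $C^*(\fg)$ begins with $R\to\bigoplus_a\xi_aR$ in degrees $0$ and $1$, and we apply (i).
\end{proof}

Part (ii) proves Theorem \ref{main}(a).

\subsection{An obstruction}
Now let $\fg$ be a dg Lie algebra and let $\fb\subset H^0(\fg)$ be a Lie subalgebra. For a complex $M$ of $\fb$-modules, let $C(\fb,M)=\bigoplus_p\Lambda^p\fb\otimes M[p]$ be the Chevalley complex with coefficients in $M$. It contains $M$, and the functor $C(\fb,-)$ preserves quasi-isomorphisms.

Let $\alpha$ be a Maurer--Cartan element over $B$ which commutes with $\fb$. Then $\fg_\alpha=(\fg\otimes B,\ d+[\alpha,-])$ is a complex of $\fb$-modules.

\subsubsection{}\label{obstruction}
\begin{stmt}{Lemma}
Let $w$ be a $1$-cocycle of $\fg_\alpha$ which is a coboundary in $C(\fb,\fg_\alpha)$. Then
$$
\rho(f)(\alpha+\epsilon w)=\rho(f)(\alpha)\quad\text{in }B[\epsilon]
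$$
for every $f\in H^0_{Lie}(\fg)$.
\end{stmt}

\begin{proof}
With the usual shift signs, the formula
$$
b_1\wedge\dots\wedge b_p\otimes y\longmapsto b_1\cdots b_p\cdot y\cdot\exp\alpha
$$
defines a map of complexes $C(\fb,\fg_\alpha)[1]\to C(\fg)\otimes B$. Indeed, in the differential of the right-hand side the terms with $d\alpha$ and $[\alpha,\alpha]$ cancel, and those with $db_i$ and $[b_i,\alpha]$ vanish. The remaining terms make up the differential of $C(\fb,\fg_\alpha)$. It follows that $w\cdot\exp\alpha$ is a boundary. Since $\exp(\alpha+\epsilon w)=\exp\alpha+\epsilon\,w\cdot\exp\alpha$, the lemma follows.
\end{proof}

\subsection{Rigidification}
The classical device of adding level structures gives a formula with no hypothesis on $A$. Let $\CI_1,\CI_2\subset\CO_X$ be the ideals of disjoint finite subschemes such that $H^0(X,\CI_j\CA)=0$. If $X$ is connected of positive dimension, high powers of the ideals of two distinct closed points will do. Consider the dg Lie subalgebras $\fg_j=\bR(X,\CI_j\CA)$ and $\fg_{12}=\bR(X,\CI_1\CI_2\CA)$ of $\fg=\bR(X,\CA)$.

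\subsubsection{}\label{rigid}
\begin{stmt}{Proposition}
There is a canonical exact sequence
$$
H_0^{Lie}(\fg_{12})\lra H_0^{Lie}(\fg_1)\oplus H_0^{Lie}(\fg_2)\lra(\Ri)^*\lra0.
$$
\end{stmt}

\begin{proof}
The sheaf $\CA/\CI_j\CA$ has no higher cohomology, so $\Def_{\fg_j}\to\Def_\fg$ is surjective by \ref{facts}(iii). By exactness of $\bR$ we have $\fg_1+\fg_2=\fg$ and $\fg_1\cap\fg_2=\fg_{12}$.

Let $\alpha_j$ be Maurer--Cartan elements of $\fg_j\otimes\fm_B$, and suppose that $\gamma\alpha_1=\alpha_2$ with $\gamma\in\exp(\fg^0\otimes\fm_B)$. By induction on the length of $B$ we can write $\gamma=\gamma_2^{-1}\gamma_1$ with $\gamma_j\in\exp(\fg_j^0\otimes\fm_B)$. Then $\gamma_1\alpha_1=\gamma_2\alpha_2$ lies in $\fg_{12}\otimes\fm_B$. So $\Def_{\fg_{12}}$ maps onto $\Def_{\fg_1}\times_{\Def_\fg}\Def_{\fg_2}$.

Hence a function on $\Def_\fg$ is the same as a pair of functions on $\Def_{\fg_1}$ and $\Def_{\fg_2}$ which agree on $\Def_{\fg_{12}}$. The three subalgebras have $H^0=0$. Apply Lemma \ref{basic}(iv) to them and dualize.
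\end{proof}

\section{Equivariant models}\label{models}

\subsection{The automorphism group}\label{groups}
We recall the structure of a connected algebraic group $A$ from \cite{B2}. There is a smallest normal subgroup $Z$ such that $A/Z$ is affine. It is connected and central, and it is anti-affine: $\CO(Z)=k$. Moreover $A=A_{\rm lin}Z$, where $A_{\rm lin}$ is the largest connected affine normal subgroup.

Choose a Levi subgroup $K$ of $A_{\rm lin}$. Then $A/Z=U\rtimes\bar K$, where $U$ is the unipotent radical and $\bar K$ is the image of $K$. Put $\fk=\Lie K$ and $\fz=\Lie Z$. Let $\fb\subset\fa$ be the preimage of $\Lie U$, and choose a $K$-stable complement $\fu$ to $\fz$ in $\fb$. Then
$$
\fa=\fu\oplus(\fk+\fz),\qquad \dim\fu=u(A).
$$

\subsubsection{}\label{acyclic}
\begin{stmt}{Lemma}
There is a surjective homomorphism $\tZ\to Z$ of connected commutative algebraic groups with $R\Gamma(\tZ,\CO)=k$.
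\end{stmt}

\begin{proof}
The group $Z$ is an extension of an abelian variety $Q$ by $Z_m\times Z_a$, where $Z_m$ is a torus and $Z_a$ is a vector group. Thus $Z=Z/Z_a\times_Q Z/Z_m$. The universal vector extension $Q^\natural$ maps to $Z/Z_m$ over $Q$. The cokernel is an affine quotient of $Z$, hence trivial. So $\tZ=Z/Z_a\times_QQ^\natural$ maps onto $Z$.

To compute cohomology we may assume $k$ algebraically closed. The direct image of $\CO_{Z/Z_a}$ on $Q$ is a sum of line bundles $L_\chi\in\operatorname{Pic}^0(Q)$, indexed by the characters of $Z_m$. As $\CO(Z/Z_a)=k$, the bundle $L_\chi$ is nontrivial for every nontrivial $\chi$, and so it has no cohomology. The direct image of $\CO_{Q^\natural}$ is a union of iterated extensions of $\CO_Q$. Therefore $R\Gamma(\tZ,\CO)=R\Gamma(Q^\natural,\CO)$. The latter is $k$ by a theorem of Coleman and Laumon; see \cite{B3}.
\end{proof}

\subsection{A rational model}
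Put $\fs=\fk\times\Lie\tZ$, and let $\iota:\fs\to\fa$ be the natural homomorphism. The bundle $\CA$ is $A$-equivariant, the action preserves the bracket, and its derivative is the adjoint action of $\fa$. In particular $\fs$ acts on $\fg=\bR(X,\CA)$ by the inner derivations $\operatorname{ad}\iota(s)$.

\subsubsection{}\label{rational}
\begin{stmt}{Proposition}
There is a dg Lie algebra $\fg'$ with a rational action of $K$ which is connected to $\fg$ by a chain of $\fs$-equivariant quasi-isomorphisms of dg Lie algebras. Here $\fk$ acts on $\fg'$ by the derivative of the $K$-action, and $\Lie\tZ$ acts by zero.
\end{stmt}

\begin{proof}
For a scheme $T$, let $\CA_T$ be the inverse image of the bundle $\CA$ on $T\times X$. It has an $\CO_T$-linear bracket, compatible with base change in $T$.

{\em Step 1.} Let $K\times\tZ$ act on $\tZ\times X$ by $(g,z)(z',x)=(zz',gzx)$. The action lifts to $\CA_{\tZ}$ and preserves the bracket. Consider the two maps to $X$ given by
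$$
p(z,x)=x,\qquad p'(z,x)=z^{-1}x.
$$
Since $\CA$ is equivariant, they induce maps of dg Lie algebras
$$
\fg\overset{p^*}{\lra}\bR(\tZ\times X,\CA_{\tZ})\overset{p'^*}{\longleftarrow}\fg.
$$
The first is a quasi-isomorphism by Lemma \ref{acyclic} and the K\"unneth formula. So is the second, which differs from the first by an automorphism of the pair $(\tZ\times X,\CA_{\tZ})$.

The map $p$ is equivariant for the given action of $K\times\tZ$ on $(X,\CA)$. Since $Z$ is central, $p'$ is equivariant for the action through the factor $K$. After differentiating, we see that both arrows are $\fs$-equivariant, provided that $\Lie\tZ$ acts by zero on the right-hand copy of $\fg$. It remains to connect $\fg$ to a rational model $\fk$-equivariantly.

{\em Step 2.} Choose a finite affine open cover $\{U_j\}$ of $X$. The map
$$
Y_0=\coprod_jK\times U_j\lra X,\qquad (g,x)\longmapsto gx,
$$
is smooth, surjective and $K$-equivariant. Let $Y_\bullet$ be its \v Cech nerve. Each $Y_n$ is affine, and is a disjoint union of open subsets of $K^{n+1}\times X$. The inverse image $\CA_n$ of $\CA$ on $Y_n$ therefore has a bracket, restricted from $\CA_{K^{n+1}}$. The simplicial maps and the diagonal action of $K$ preserve these brackets. Thus $L^n=\Gamma(Y_n,\CA_n)$ is a cosimplicial Lie algebra in rational $K$-modules. We have $\fk$-equivariant maps
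$$
\fg\lra\Omega\big([n]\mapsto\bR(Y_n,\CA_n)\big)\longleftarrow\Omega(L^\bullet).
$$
The first is a quasi-isomorphism by faithfully flat descent, and the second because the $Y_n$ are affine.

Finally, let $L^\bullet=\bigoplus_\lambda L^\bullet_\lambda$ be the isotypic decomposition, and put
$$
\fg'=\bigoplus_\lambda\Omega(L^\bullet_\lambda)\subset\Omega(L^\bullet).
$$
This is a rational $K$-module. It is a dg Lie subalgebra, since a tensor product of two simple modules has finitely many isotypic components. The inclusion is a quasi-isomorphism, because normalization commutes with direct sums.
\end{proof}

\subsection{Splitting}
Choose a subspace $\fz'\subset\Lie\tZ$ which $\iota$ maps isomorphically onto a complement of $\fk$ in $\fk+\fz$. Then $\fr=\fk\times\fz'\subset\fs$ is a reductive Lie algebra, and $\iota$ identifies it with $\fk+\fz$.

If $K$ acts rationally on an $L_\infty$-algebra $\fn$, we let $\fr$ act through $\fk$ and form the semidirect product $\fn\rtimes\fr$. Its higher brackets vanish as soon as one argument lies in $\fr$. Its standard complex is $C(\fr,C(\fn))$, so the construction is functorial for $K$-equivariant morphisms.

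\subsubsection{}\label{splitting}
\begin{stmt}{Theorem}
Suppose that $u(A)\le1$. Then $\fn=\fu\oplus H^{\ge1}(X,\CA)$ has a $K$-invariant minimal $L_\infty$-structure such that $\fn\rtimes\fr$ is a minimal model of $\fg$.
\end{stmt}

\begin{proof}
Choose a $K$-equivariant minimal model $H\to\fg'$, and identify $H$ with $H^*(X,\CA)$ by Proposition \ref{rational}. We claim that $\fn\subset H$ is a subalgebra. The $m$-ary bracket has degree $2-m$. If at most one of its arguments has degree $0$, its value has degree at least $1$. If two of its arguments lie in $\fu$, they are proportional, and the value is zero by skew symmetry. This proves the claim.

The formula $(y,s)\mapsto y+\iota(s)$ defines a map of dg Lie algebras $\fg\rtimes\fs\to\fg$, because $\fs$ acts by $\operatorname{ad}\iota$. Using Proposition \ref{rational} and \ref{facts}(ii), we obtain morphisms
$$
\fn\rtimes\fr\lra\fg'\rtimes\fs\lra\fg\rtimes\fs\lra\fg.
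$$
On cohomology of positive degree the composite is the identity. In degree zero it is the isomorphism $\fu\oplus\fr\to\fa$.
\end{proof}

\section{The ring of invariant functions}\label{ring}

\subsection{Lie homology of the split model}
Assume that $u(A)\le1$, and replace $\fg$ by $\fn\rtimes\fr$. The complex $C(\fn)$ is the direct sum of its isotypic components under $K$. The reductive Lie algebra $\fr$ has no homology with coefficients in a nontrivial simple $K$-module. Hence the projection
$$
C(\fr,C(\fn))\lra C(\fr)\otimes C(\fn)_K
$$
is a quasi-isomorphism. Dually, $C^*(\fr)\otimes C^*(\fn)^K$ is a dg subalgebra of $C^*(\fn\rtimes\fr)$ with the same cohomology. We obtain an isomorphism of graded algebras
\begin{equation}\label{product}
H^*_{Lie}(\fg)\cong H^*_{Lie}(\fr)\otimes H^*_{Lie}(\fn)^K.
\end{equation}
Here and below we use that $K$-invariants are exact on duals of rational modules.

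\subsection{Proof of Theorem \ref{main}}
Part (a) was proved in \ref{basic}.

The algebras $\fn$ and $\fn\rtimes\fr$ have the same positive part, so they have the same $\CR$ and the same $R$. The derivations $v_a$ for $\fn\rtimes\fr$ are those for $\fn$ together with the action of $\fr$. By Lemma \ref{basic}(i), $\Ri$ is therefore the ring of $K$-invariants in the corresponding ring for $\fn$. The map $\rho$ for $\fn$ is surjective by Lemma \ref{basic}(iii), and it stays surjective on $K$-invariants. So the subalgebra $H^0_{Lie}(\fn)^K$ of (\ref{product}) maps onto $\Ri$. This proves (c).

Let $u(A)=0$. Then $C^*(\fn)=\CR$ lies in degrees $\le0$, and $\Ri=R^K=H^0(\CR)^K$. Formula (\ref{product}) gives
\begin{equation}\label{kernel}
H^0_{Lie}(\fg)=\Ri\oplus\ker\rho,\qquad
\ker\rho=\bigoplus_{q>0}H^q_{Lie}(\fr)\otimes H^{-q}(\CR)^K.
\end{equation}
Thus $\ker\rho\subset\sum_{q>0}H^q_{Lie}(\fg)\cdot H^{-q}_{Lie}(\fg)$. The opposite inclusion is Lemma \ref{basic}(ii). This proves the second isomorphism in (\ref{formula}), and the first is its dual.

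It remains to compare the filtrations. Suppose that $\varphi\in(\Ri)^*$ vanishes on $\Ri\cap\fm^{n+1}$. Extend it to a linear form on $R/\fm^{n+1}$. This form is a cycle in $F_nC(\fn)$ which represents $\kappa(\varphi)$. Conversely, suppose that $\kappa(\varphi)$ is represented in $F_nC(\fn\rtimes\fr)$, and let $f\in R^K\cap\fm^{n+1}$. Lift $f$ to a $K$-invariant series in $(x)^{n+1}\subset k[[x]]$. The lift is a cocycle of $C^*(\fn\rtimes\fr)$ vanishing on $F_nC$, so $\varphi(f)=0$. \qed

\subsection{Proof of Corollary \ref{cor}}
Varieties are understood to be geometrically integral. By Theorem \ref{main}(b) we may assume that $u(A)>0$. Then $A$ contains $\Ga$, so $X$ is uniruled. This leaves the case $\dim X\le2$.

If $X$ is a uniruled surface, then $X_{\bar k}$ is dominated by free rational curves. On such a curve $\Omega^1_X\otimes\omega_X$ is a sum of line bundles of negative degree. So it has no global sections, and $H^2(X,\CT_X)=0$ by Serre duality. Thus $H^{\ge2}(\fg)=0$, which also holds for curves. By Lemma \ref{basic}(iv) the map $\kappa$ is an isomorphism onto $H_0^{Lie}(\fg)$. By Lemma \ref{basic}(ii) this space equals $H^\circ(\fg)$. \qed

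\section{A threefold}\label{example}

From now on $k$ is algebraically closed and we consider Problem 1. In this section we prove Theorem \ref{threefold}.

\subsection{Construction}
Let $\Phi$ be the Fermat quintic curve, of genus $6$. Let $\Sigma=(\Phi\times\Phi)/(\mathbb Z/5)^2$ be Beauville's surface \cite[Exercise X.13]{Be}. The group acts freely on the product, and on each factor it defines a Galois cover of $\PP^1$ with three branch points. One has $H^1(\CO_\Sigma)=H^2(\CO_\Sigma)=0$. One also has $H^0(\CT_\Sigma)=H^1(\CT_\Sigma)=0$, by the K\"unneth formula: $H^0(\CT_\Phi)=0$, and the invariant part of $H^1(\CT_\Phi)$ is dual to $H^0(\PP^1,\CO(-1))$.

The first projection gives a fibration $\Sigma\to\PP^1$ with general fibre $\Phi$. Let $L$ be the inverse image of $\CO(1)$. The sequences
$$
0\to\CO_\Sigma\to L\to\CO_\Phi\to0,\qquad 0\to L^{-1}\to\CO_\Sigma\to\CO_\Phi\to0
$$
give
$$
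h^0(L)=2,\quad h^1(L)=6,\quad h^2(L)=0,\quad h^0(L^{-1})=h^1(L^{-1})=0.
$$
Choose an extension $0\to L\to V\to\CO_\Sigma\to0$ with nonzero class $e\in H^1(L)$. Our threefold is $\pi:X=\PP(V)\to\Sigma$.

\subsection{Deformations}
Let $E$ be the sheaf of traceless endomorphisms of $V$. It has a filtration
$$
0=E_2\subset E_1\subset E_0\subset E_{-1}=E,\qquad E_j/E_{j+1}=L^{j},
$$
with $[E_1,E_j]\subset E_{j+1}$. The boundary map $H^0(\CO_\Sigma)\to H^1(L)$ for $E_0$ sends $1$ to a nonzero multiple of $e$. Hence $H^0(E)=H^0(L)$ and $H^1(E)=H^1(L)/ke$.

The higher direct images of $\CT_X$ vanish, and $\pi_*\CT_X$ is an extension of $\CT_\Sigma$ by $E$. So we may take $\fg=\bR(\Sigma,\pi_*\CT_X)$, and
$$
\fa=H^0(L),\qquad H^1(\fg)=H^1(L)/ke.
$$
In particular $\Aut^0(X)=1+H^0(L)\cong\Ga^2$.

The subalgebra $\bR(\Sigma,E_1)\subset\fg$ is abelian and contains $\fa$. Choose in it $1$-cocycles $w_1,\dots,w_5$ whose classes form a basis of $H^1(\fg)$. Then $\alpha=\sum t_iw_i$ is a formal Maurer--Cartan element over $k[[t_1,\dots,t_5]]$ with bijective Kodaira--Spencer map. It is therefore miniversal, and $R=k[[t_1,\dots,t_5]]$.

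Specialize $\alpha$ to any $B$. The space $H^0(\fg\otimes\fm_B,\ d+[\alpha,-])$ contains $\fa\otimes\fm_B$. Filtering by powers of $\fm_B$ shows that its dimension is no larger. So the automorphism group of $\alpha$ over $B$ is $\exp(\fa\otimes\fm_B)$, and automorphisms lift along surjections of artinian rings. By Schlessinger's criterion \cite[\S3]{Sch}, the deformation $\alpha$ is universal.

\subsection{The image of $\rho$}
For $j=1,2$ consider the subcomplex of sheaves
$$
Q_j=[\Lambda^2\fa\otimes E_{j-2}\lra\fa\otimes E_{j-1}\lra E_j]\subset C(\fa,\pi_*\CT_X),
$$
placed in degrees $-2,-1,0$. Up to nonzero constant factors in the differentials, the quotient $Q_1/Q_2$ is the Koszul complex
$$
\Lambda^2H^0(L)\otimes L^{-1}\lra H^0(L)\otimes\CO_\Sigma\lra L.
$$
It is acyclic, because the pencil $|L|$ has no base points. The only groups that can contribute to $\mathbb H^1(Q_2)$ are $H^3(E_0)$ and $H^2(L)$, and both vanish. Hence $\mathbb H^1(Q_1)=0$.

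Let $B=R/\fm^n$. Since $[E_1,E_j]\subset E_j$, the space $\bR(\Sigma,Q_1)\otimes B$ is a subcomplex of $C(\fa,\fg_\alpha)$. When it is filtered by powers of $\fm_B$, the graded pieces are sums of copies of $\bR(\Sigma,Q_1)$. So its $H^1$ is zero, and each $w_i$ is a coboundary in it.

By Lemma \ref{obstruction}, for every $f\in H^0_{Lie}(\fg)$ all partial derivatives of $\rho(f)$ lie in $\fm^n$. As $n$ is arbitrary, $\rho(f)$ is constant. The augmentation ideal of $H^0_{Lie}(\fg)$ is thus the kernel of $\rho$, and its cube is zero by Lemma \ref{basic}(ii). Theorem \ref{threefold} is proved. \qed

\section{Varieties with a prescribed automorphism group}\label{prescribed}

The ``if'' parts of Theorem \ref{sharp} follow from Theorem \ref{main} and Lemma \ref{basic}(iv). By Theorem \ref{main}(a), the property in (a) implies the one in (b), which implies the one in (c). So it is enough to fix a nontrivial connected group $A$ and to construct a counterexample to (a) if $u(A)=0$, to (b) if $u(A)=1$, and to (c) if $u(A)\ge2$. We keep the notation of \ref{groups}. One construction serves in all three cases.

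\subsection{Construction}\label{construction}
Let $q\ge1$. Let $E$ be a vector bundle of rank at least $2$ on $\PP^q$, with a linear action of $A$ covering the trivial action on $\PP^q$. Assume that $H^0(E)$ is spanned by a nowhere vanishing invariant section $v$.

The projective bundle $W=\PP(E\oplus\CO)$ of lines is the union of the total space of $E$ and of the divisor $D=\PP(E)$. For $t\in k$ let $S_t\subset W\setminus D$ be the graph of $tv$. These subvarieties are disjoint, are fixed pointwise by $A$, and have normal bundle $E$. Let $Y$ be the blow-up of $W$ along $S_0,S_1,S_2,S_3$. We regard $D$ as a divisor in $Y$ as well.

We need three known results.

(i) A morphism $\psi:X_1\to X_2$ of proper varieties with $\psi_*\CO=\CO$ is equivariant for a unique homomorphism $\Aut^0(X_1)\to\Aut^0(X_2)$. Moreover, $\Aut^0$ takes products of proper varieties to products. This is Blanchard's lemma, \cite[\S2]{B1}.

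(ii) A nonzero $A$-stable ideal sheaf on a smooth $A$-variety can be made invertible by a sequence of blow-ups with smooth $A$-stable centres lying over its zero set \cite[Chapter 3]{Kol}.

(iii) The variety $A$, with the action by left translations, has a smooth projective equivariant compactification $\hat A$. This follows from \cite[\S5.2]{B2} and equivariant resolution of singularities.

Put $T=\hat A\times\hat A$, and let $A$ act diagonally on $Y\times T$.

\subsubsection{}
\begin{stmt}{Lemma}
There is a sequence $X\to Y\times T$ of blow-ups, with smooth $A$-stable centres lying over $D\times T$, such that $\Aut^0(X)=A$.
\end{stmt}

\begin{proof}
First, an element of $\Aut^0(Y)$ which fixes $D$ pointwise is the identity. Indeed, it descends to $W$ and preserves the four centres. It acts trivially on $\PP^q$, and on each fibre of $E$ it has the form $y\mapsto cy+b$ and has four fixed points.

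Next, suppose that $(g,a,a')\in\Aut^0(Y)\times\Aut^0(\hat A)^2$ preserves the closure of every $A$-orbit in $D\times T$. Then it preserves every such orbit. So for $y\in D$ and $x,x'\in A$ there is $\gamma\in A$ with
$$
(gy,ax,a'x')=(\gamma y,\gamma x,\gamma x').
$$
The element $\gamma$ is determined by $x$ alone, and also by $x'$ alone, so it is constant. By the first paragraph, $(g,a,a')$ is the diagonal action of $\gamma$.

Thus $A$ is the common stabilizer of all these orbit closures in $\Aut^0(Y\times T)$. By noetherianity it is the common stabilizer of finitely many of them, say $O_1,\dots,O_s$. They have codimension at least $2$. Define $X$ by applying (ii) to the product of their ideals. Then each $O_j$ is the image of an exceptional prime divisor of $X$. The connected group $\Aut^0(X)$ embeds in $\Aut^0(Y\times T)$ and preserves each exceptional prime divisor. It therefore stabilizes each $O_j$, and so it equals $A$.
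\end{proof}

\subsubsection{}\label{theta}
Let $\beta:X_1\to X_2$ be the blow-up of a smooth variety along a smooth centre of codimension at least $2$, with normal bundle $N$. Then $R^{>0}\beta_*\CT_{X_1}=0$, and there is an exact sequence
\begin{equation}\label{blowup}
0\lra\beta_*\CT_{X_1}\lra\CT_{X_2}\lra N\lra0
\end{equation}
whose first arrow respects brackets. In particular we obtain a morphism $\bR(X_1,\CT_{X_1})\to\bR(X_2,\CT_{X_2})$. Up to sign, the boundary map $H^0(N)\to H^1(\CT_{X_1})$ is the Kodaira--Spencer map for moving the centre.

Apply this to the centre $S_3$ for $Y$, and to the centre $S_3\times T$ for $Y\times T$ and for $X$. The last case is allowed because $X\to Y\times T$ is an isomorphism away from $D\times T$. After pulling back along $\PP^q\times T\to\PP^q$ where necessary, we obtain maps
$$
\theta_{X'}:R\Gamma(\PP^q,E)\lra R\Gamma(X',\CT_{X'})[1],\qquad X'=Y,\ Y\times T,\ X,
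$$
in the derived category of $\fa$-modules. They are compatible with the natural maps
$$
R\Gamma(\CT_X)\lra R\Gamma(\CT_{Y\times T})\longleftarrow R\Gamma(\CT_Y).
$$

Replacing $S_3$ by $S_{3+t}$ gives a deformation $X_t$ of $X$ over $k[[t]]$. Its Kodaira--Spencer class is $\pm\theta_X(v)$.

\subsubsection{}\label{cross}
\begin{stmt}{Lemma}
There is an invariant function $\lambda$ on the deformations of $X$ whose value on $X_t$ is the cross-ratio of $0,1,2,3+t$.
\end{stmt}

\begin{proof}
We blow down deformations in the standard way; cf.\ \cite[\S1]{W}. Let $\psi:X_1\to X_2$ satisfy $R\psi_*\CO=\CO$, and let $X_{1,B}$ be a deformation of $X_1$. The functor $M\mapsto\psi_*(\CO_{X_{1,B}}\otimes_BM)$ is exact on finite $B$-modules. So $\psi_*\CO_{X_{1,B}}$ defines a deformation of $X_2$, compatibly with base change.

Given a deformation $X_B$ of $X$, we obtain in this way morphisms
$$
X_B\lra(W\times T)_B\lra(\PP^q\times T)_B\lra T_B.
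$$
For $j=0,\dots,3$, the exceptional divisor of $X$ over $S_j\times T$ has a normal bundle without cohomology. So it extends uniquely to a $B$-flat divisor in $X_B$. Blowing it down gives a deformation of $S_j\times T$ mapping to $(W\times T)_B$. Its map to $(\PP^q\times T)_B$ is a flat deformation of an isomorphism, hence an isomorphism. We thus have four canonical sections of $(W\times T)_B\to(\PP^q\times T)_B$.

Restrict to an affine open subset $\Spec\Lambda\subset T_B$, with reduction $T_0\subset T$. The structure sheaves of $W\times T_0$ and $\PP^q\times T_0$ have no higher cohomology. So line bundles on them lift, uniquely up to isomorphism. Lifting the tautological bundle presents $(W\times T)_B$ over $\Spec\Lambda$ as $\PP(\CV)$, where $\CV$ is a vector bundle lifting $E\oplus\CO$. The four sections correspond to trivial line subbundles of $\CV$. Choose generators $s_j$ of these subbundles lifting $(jv,1)$.

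The sections $s_0,s_1$ reduce to an $\CO(T_0)$-basis of $H^0(E\oplus\CO)\otimes\CO(T_0)$. By induction on the length of $B$, they form a $\Lambda$-basis of $H^0(\CV)$. So $s_0,\dots,s_3$ define four disjoint $\Lambda$-points of a projective line. Their cross-ratio is an element of $\Lambda$ which does not depend on the choices made. These elements glue to an element $\lambda(X_B)$ of $H^0(T_B,\CO)=B$.

The construction is invariant under isomorphisms and commutes with base change. On $X_t$ it gives the stated value.
\end{proof}

\subsection{The case $u(A)\ge2$}
The group $A$ acts on the affine space $U=(A/Z)/\bar K$. The Lie algebra $\Lie U$ is unimodular, so Poincar\'e duality gives
$$
H_j(\Lie U,\CO(U))\cong H^{u(A)-j}(\Lie U,\CO(U))=H_{dR}^{u(A)-j}(U).
$$
This vanishes for $j\le1$. As a $U$-module, the space $\Omega^1(U)$ of $1$-forms is a sum of copies of $\CO(U)$. The Hochschild--Serre spectral sequence for the central ideal $\fz\subset\fb$ now gives
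$$
H_0(\fb,\CO(U))=H_1(\fb,\Omega^1(U))=0.
$$
So the constant $1$ is a coboundary in $C(\fb,[\CO(U)\overset{d}{\to}\Omega^1(U)])$. Since the modules are rational, it is already a coboundary in $C(\fb,M^\bullet)$ for some finite-dimensional $A$-stable subcomplex $M^\bullet=[M^0\to M^1]$ containing $1$. We have $H^0(M^\bullet)=k\cdot1$. Also $M^\bullet\ne k$, since $H_0(\fb,k)\neq0$.

Take $q=1$. Tensor the Euler sequence $0\to\CO(-2)\to\CO(-1)^2\to\CO\to0$ with $M^0$, and push it out along $M^0(-2)\to M^1(-2)$. This gives an extension
$$
0\lra M^1(-2)\lra E\lra M^0\otimes\CO\lra0
$$
of bundles with $A$-action. Since $\CO(-1)$ has no cohomology, $R\Gamma(\PP^1,E)\simeq M^\bullet$ as complexes of $\fa$-modules. The generator $v$ of $H^0(E)$ maps to $1\in M^0$. So $E$ satisfies the assumptions of \ref{construction}.

Let $X$ be the resulting variety. By the choice of $M^\bullet$, the class $\theta_X(v)$ dies in $C(\fb,\fg)$. Lemma \ref{obstruction}, with $\alpha=0$, shows that the value of any $\rho(f)$ on $X_t$ has zero derivative at $t=0$. The cross-ratio in Lemma \ref{cross} has nonzero derivative there. Since $k[[t]]$ is reduced, $\lambda-\rho(f)$ is never nilpotent. So $\rho$ is not surjective modulo nilradicals.

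\subsection{Essential classes}
For the other two cases we need nonzero elements of $\ker\rho$. Let $\fg$ be as in \ref{facts}, with a minimal model $H$. A class $y\in H^{q+1}(\fg)$, $q\ge1$, is a cycle of degree $q$ in $C(H^{\ge1})$. Call $y$ {\em essential} if it is not a boundary there.

\subsubsection{}\label{essential}
\begin{stmt}{Lemma}
Let a morphism $\fg_1\to\fg_2$ send $y_1\in H^{q+1}(\fg_1)$ to $y_2$.

{\rm (i)} If $y_2$ is essential, so is $y_1$. In particular the notion does not depend on the minimal model.

{\rm (ii)} The converse holds if the morphism is surjective on $H^1$ and bijective on $H^{\ge2}$.
\end{stmt}

\begin{proof}
We may assume that both algebras are minimal. For degree reasons the morphism maps $C(\fg_1^{\ge1})$ to $C(\fg_2^{\ge1})$. This gives (i).

For (ii), consider the dual map $\CR_2\to\CR_1$. Choose generators $t_i$ of $\CR_1$ of degree zero spanning a complement to $H^1(\fg_2)^*$ in $H^1(\fg_1)^*$. They are cocycles. The composite $\CR_2\to\CR_1/(t_i)$ is bijective on generators, so it is an isomorphism. Hence $\fg_1^{\ge1}\to\fg_2^{\ge1}$ has a section. The section sends $y_2$ to $y_1$, and we apply (i) to it.
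\end{proof}

\subsubsection{}\label{supply}
\begin{stmt}{Lemma}
Let $M\ne0$ be a finite-dimensional $A$-module, and apply \ref{construction} to $E=\CO\oplus M(-q-1)$, so that $H^q(\PP^q,E)=M$. Then $\theta_X(m)\in H^{q+1}(X,\CT_X)$ is essential for every nonzero $m\in M$.
\end{stmt}

\begin{proof}
We begin with $Y$. Put $V=E\oplus\CO=\CO^2\oplus M(-q-1)$. Every vector field on $\PP^q$ lifts to $W$, so $H^j(\CT_W)=H^j(\PP^q,\mathcal End\,V)$ for $j\ge1$. This group is $\Hom(k^2,M)$ for $j=q$ and is zero for the other $j\ge1$.

Consider the sequence (\ref{blowup}) for the union of the four centres. The map $H^q(\CT_W)\to H^q(E)^4=M^4$ is evaluation at the four vectors $(j,1)\in k^2$. It is injective, and its image meets the last summand only in zero. The long exact sequence gives three conclusions:

--- $H^1(\CT_Y)$ is spanned by the classes obtained by moving the centres, so that $Y$ is unobstructed;

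--- $H^j(\CT_Y)=0$ for $2\le j\le q$;

--- $\theta_Y(m)\ne0$.

Let $H$ be a minimal model for $Y$. If $q=1$, the differential of $C(H^{\ge1})$ vanishes in degree $0$, by the first conclusion. If $q\ge2$, this complex is zero in degree $q-1$, by the second. In both cases $\theta_Y(m)$ is essential.

Now fix a point $o\in T$, and let $\CT'\subset\CT_{Y\times T}$ be the subsheaf of vector fields tangent to $Y\times\{o\}$. It contains the inverse image of $\CT_Y$, so $\theta_Y(m)$ pulls back to a class $y'\in H^{q+1}(\CT')$. Restriction to $Y\times\{o\}$ respects brackets and sends $y'$ to $\theta_Y(m)$. So $y'$ is essential, by Lemma \ref{essential}(i).

The quotient $\CT_{Y\times T}/\CT'$ is a sum of copies of $\CO_Y$. It has no higher cohomology, since $Y$ is rational. By Lemma \ref{essential}(ii), the image $\theta_{Y\times T}(m)$ of $y'$ is essential. Finally, the morphism $\bR(X,\CT_X)\to\bR(Y\times T,\CT_{Y\times T})$ of \ref{theta} sends $\theta_X(m)$ to $\theta_{Y\times T}(m)$, and we apply Lemma \ref{essential}(i) once more.
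\end{proof}

\subsection{The case $u(A)=0$}
Apply Lemma \ref{supply} with $q=\dim A$ and $M=k$. We obtain a variety $X$ with a $K$-invariant essential class in $H^{q+1}(\CT_X)$. So $H^{-q}(\CR)^K\ne0$ in the model of Theorem \ref{splitting}. The Lie algebra $\fr\cong\fa$ is reductive of dimension $q$, so $H^q_{Lie}(\fr)\ne0$. By (\ref{kernel}), the map $\rho$ is not injective. Thus $\kappa$ does not map onto $H_0^{Lie}(\fg)$.

\subsection{The case $u(A)=1$}
Let $\nu$ span $\fu$, and let $\chi$ be the character by which $K$ acts on it. The group $A/Z=\Ga\rtimes\bar K$ has a module $M$ with a basis $m',m$ of $K$-weights $\chi^{-2},\chi^{-1}$, such that $\nu m'=m$ and $\nu m=0$. Apply Lemma \ref{supply} with $q=1$. The classes $y'=\theta_X(m')$ and $y=\theta_X(m)$ in $H^2(\CT_X)$ satisfy
$$
[\nu,y']=y,\qquad[\nu,y]=0,
$$
and $y$ is essential.

We work in the minimal model $\fn\rtimes\fr$. The element $c=\nu\cdot y$ of its standard complex is a cycle of degree zero, and
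$$
\Delta c=c\otimes1+1\otimes c\pm\nu\otimes y\pm y\otimes\nu.
$$
Since $y=\pm d(\nu\cdot y')$ is a boundary, the class of $c$ lies in $H^\circ(\fg)$.

As $y$ is essential, there is $\eta\in\CR^{-1}$ with $d_0\eta=0$ and $\langle\eta,y\rangle=1$. Composing with an isotypic projection, we may assume that $\eta$ has weight $\chi$. Let $\xi\in\fu^*$ be dual to $\nu$. Then $\xi\eta$ is a $K$-invariant cocycle of $C^*(\fn)$, because $J^2=0$ there. It is therefore a cocycle of $C^*(\fn\rtimes\fr)$. It lies in $J$, so its class belongs to $\ker\rho$. But $\langle\xi\eta,c\rangle=\pm1$. Hence the class of $c$ is not in the image of $\kappa$.

This completes the proof of Theorem \ref{sharp}. \qed

\end{document}
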